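\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Asymptotic chromatic number of powers of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em $r$th power} $G^r$ of a graph $G$ joins every two distinct vertices at distance at most $r$ in $G$. Its chromatic number is at least $\max\{\omega(G^r),n/\alpha(G^r)\}$, where $n=|V(G)|$. Frieze, Kang, Raut, Sweering and Verbeek conjectured that this bound has the right order for the random graph $G=G(n,d/n)$, and asked whether it is asymptotically exact. We prove that it is, for every fixed $r\geq2$ and every $d$ with $d^r=o(n\log n)$. If also $d\geq 7\log n$, then with high probability $\chi(G^r)=(1+o(1))\,d^r/(2r\log d)$. We also show that the answer is negative for $d^r=cn\log n$ with some arbitrarily small constants $c>0$.
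\end{abstract}

\section{Introduction}

For a positive integer $r$, the {\em $r$th power} of a graph $G$ is the graph $G^r$ on $V(G)$ in which two distinct vertices are adjacent if their distance in $G$ is at most $r$. So a proper coloring of $G^r$ partitions $V(G)$ into sets whose vertices are pairwise at distance more than $r$. If $G$ has $n$ vertices, then the clique number $\omega$ and the independence number $\alpha$ give
\begin{equation}\label{trivial}
\chi(G^r)\geq\max\left\{\omega(G^r),\ \frac{n}{\alpha(G^r)}\right\}.
\end{equation}

Let $G=G(n,p)$ be the binomial random graph with $p=d/n$. For $r=1$, the asymptotic value of the chromatic number was found by Bollob\'as~\cite{Bo} and \L uczak~\cite{Lu}. For $r\geq 2$ the edges of $G^r$ are dependent, and less is known. Alon and Mohar~\cite{AM} used random graphs to obtain graphs of large girth whose $r$th powers need $\Omega(d^r/\log d)$ colors. Atkinson and Frieze~\cite{AF} found the asymptotics of $\alpha(G^r)$ for large constant $d$. Colorings of $G^2$ for constant $d$ were studied by Garapaty, Lokshtanov, Maji and Pothen~\cite{GLMP} and by Frieze and Raut~\cite{FR}.

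Recently Frieze, Kang, Raut, Sweering and Verbeek~\cite{FKRSV} proved that with high probability (w.h.p.) $\chi(G^r)=\Theta(d^r/\log d)$ when $\log n\ll d\leq n^{1/r-\Omega(1)}$. For constant $d$, they showed that w.h.p.\ $\chi(G^2)=\Delta(G)+1$ and $\Delta(G^{\lfloor r/2\rfloor})\leq\chi(G^r)\leq\Delta(G^{r-1})+1$. They conjectured that the two sides of~\eqref{trivial} have the same order. (Their conjecture is displayed for constant $d$ and discussed across the range of densities.) They also asked for the leading constant, and in particular whether it equals $1$. Our main result says that it does whenever $d^r=o(n\log n)$.

\begin{theo}\label{main}
Fix $r\geq2$, and let $G=G(n,d/n)$, where $d=d(n)>0$ and $d^r=o(n\log n)$. Then w.h.p.
\begin{itemize}
\item[(i)] $\chi(G^r)=(1+o(1))\max\{\omega(G^r),\,n/\alpha(G^r)\}$;
\item[(ii)] if $d\to\infty$, then $n/\alpha(G^r)=(1+o(1))\,d^r/(2r\log d)$;
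\item[(iii)] if $d\geq7\log n$, then $\chi(G^r)=(1+o(1))\,d^r/(2r\log d)$.
\end{itemize}
\end{theo}

The range of $d$ is best possible: by the next theorem, (i) does not extend to all $d$ with $d^r\leq cn\log n$, however small the constant $c>0$ is.

\begin{theo}\label{dense}
Fix integers $r,a\geq2$ and a real number $c$ with $\frac{2}{a+1}<c<\frac2a$. Let $G=G(n,d/n)$, where $d^r=(c+o(1))\,n\log n$. Then w.h.p.
$$\chi(G^r)=(1+o(1))\,\frac na,\qquad \alpha(G^r)=a+1,\qquad \omega(G^r)=o(n).$$
\end{theo}

Section~2 lists our tools. In Section~3 we bound $\alpha(G^r)$ and the second moment of the number of colorings of $G^r$. The second moment gives a coloring only with probability $e^{-o(n)}$. For $r=1$ such a bound can be amplified by a martingale inequality, following an idea of Frieze~\cite{Fr}. For larger $r$, one edge of $G$ creates about $d^{r-1}$ edges of $G^r$, and the Lipschitz constants are too large. In Section~4 we instead couple $G$ with a graph having a planted coloring, and show that this coloring remains proper on almost all vertices of $G^r$. Section~5 deals with the remaining vertices and with the vertices of high degree. Both theorems are derived in Section~6.

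\section{Preliminaries}

\subsection{Notation}

Throughout, $r\geq2$ is fixed, $p=d/n$, and $G=G(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$. Logarithms are natural and $n$ is large. Constants in $O(\cdot)$ may depend on $r$ and on other fixed parameters. The number of edges of a graph $H$ is $e(H)$. A path is identified with its set of edges. We put
$$\kappa=\frac{d^r}{2r\log d}\qquad\mbox{and}\qquad \lambda=\sum_{\ell=1}^r(n-2)_{\ell-1}\,p^\ell,$$
where $(x)_j=x(x-1)\cdots(x-j+1)$. Thus $\lambda$ is the expected number of paths of length at most $r$ in $G$ between two given vertices. We use $\kappa$ and $\lambda$ only when
\begin{equation}\label{range}
d\to\infty\qquad\mbox{and}\qquad d^r=O(n\log n).
\end{equation}
In this case $p\to0$ and $\lambda=(1+o(1))\,d^r/n$. If moreover $d^r=o(n\log n)$, then $\kappa=o(n)$. Indeed, this is clear if $d^r\leq\sqrt n$, and otherwise $\kappa\leq d^r/\log n$.

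\subsection{Probabilistic tools}

For a finite set $E$, let $E_p$ be the random subset that contains each element independently with probability $p$. The next two inequalities can be found in~\cite{AS}.

\begin{theo}[Harris]\label{harris}
If $f$ is an increasing function of $E_p$ and $A$ is a decreasing event of positive probability, then $\E(f\mid A)\leq\E f$.
\end{theo}

\begin{theo}[Janson]\label{janson}
Let $\cP$ be a family of nonempty subsets of $E$. Let $\mu=\sum_{P\in\cP}p^{|P|}$, and let $\Gamma$ be the sum of $p^{|P\cup Q|}$ over the ordered pairs of distinct intersecting $P,Q\in\cP$. Then
$$\prod_{P\in\cP}(1-p^{|P|})\leq\Pr(E_p\mbox{ contains no member of }\cP)\leq e^{-\mu+\Gamma/2}.$$
\end{theo}

We also need a special case of a theorem of Le, Levina and Vershynin, which extends a result of Feige and Ofek~\cite{FO}. Here $\|\cdot\|$ is the spectral norm.

\begin{theo}[{\cite[Theorem 1.1]{LLV}}]\label{spectral}
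There is an absolute constant $C$ such that for $d\geq1$ the following holds with probability at least $1-1/n$. Let $G'$ be obtained from $G$ by deleting all edges incident with some set of at most $10n/d$ vertices, and suppose that $\Delta(G')\leq2d$. Then the adjacency matrices $B$ of $G$ and $B'$ of $G'$ satisfy $\|B'-\E B\|\leq C\sqrt d$.
\end{theo}

\section{Bounds for independent sets and colorings}

In this section we assume~\eqref{range}.

\begin{defn}
For a graph $H$ on $[n]$, let $\cP_H$ be the family of paths in $K_n$ of length at most $r$ whose ends are adjacent in $H$. Let $A_H$ be the event that $G$ contains no path of $\cP_H$; equivalently, $H$ and $G^r$ have no common edge. Let $\mu_H$ and $\Gamma_H$ be the quantities of Theorem~\ref{janson} for $\cP_H$. In particular, $\mu_H=\lambda\, e(H)$.
\end{defn}

\begin{lemma}\label{avoid}
If $b\geq1$ and $\Delta(H)\leq b$, then
$$\Gamma_H=O\!\left(\mu_H\,\frac{bd^{r-1}}n\right)\qquad\mbox{and}\qquad \log\Pr(A_H)=-\mu_H+O\!\left(\mu_H\,\frac{bd^{r-1}}n\right).$$
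\end{lemma}

\begin{proof}
Fix $P\in\cP_H$. We claim that
\begin{equation}\label{ext}
\sum_{Q\in\cP_H:\ Q\cap P\neq\emptyset,\ Q\not\subseteq P}p^{|Q\setminus P|}=O(bd^{r-1}/n).
\end{equation}
Call a vertex of $Q$ {\em old} if it lies on $P$, and {\em new} otherwise. There are $O(1)$ ways to choose the length of $Q$, its old vertices, and their positions on $Q$. This choice determines the number $i$ of new vertices and the number $j=|Q\setminus P|$, and $1\leq j\leq r-1$.

Suppose first that both ends of $Q$ are old. Walk along $Q$ from one end. Every new vertex is followed by an edge outside $P$, while the first edge outside $P$ follows an old vertex. So $i\leq j-1$, and these paths contribute at most $n^{j-1}p^j=d^j/n$.

Suppose now that an end $v$ of $Q$ is new. Root $Q$ at an old vertex. The edge from a new vertex to its parent is outside $P$, so $i\leq j$. Once the other $i-1$ new vertices are chosen, the other end of $Q$ is known, and there are at most $b$ choices for $v$. These paths contribute at most $bn^{j-1}p^j=bd^j/n$. This proves~\eqref{ext}.

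Among two distinct paths, at least one is not contained in the other. Hence, multiplying~\eqref{ext} by $2p^{|P|}$ and summing over $P$, we get the bound on $\Gamma_H$. By Theorem~\ref{janson},
$$-\frac{\mu_H}{1-p}\leq\log\Pr(A_H)\leq-\mu_H+\frac{\Gamma_H}{2}.$$
Since $p\to0$ and $p\leq bd^{r-1}/n$, the second bound follows.
\end{proof}

\begin{corl}\label{alpha}
If $d^r=o(n\log n)$, then for each fixed $\epsilon>0$, w.h.p.\ $\alpha(G^r)\leq(1+\epsilon)n/\kappa$.
\end{corl}

\begin{proof}
Let $s=\lceil(1+\epsilon)n/\kappa\rceil$. Then $s\to\infty$, $sd^{r-1}/n=o(1)$, and $en/s\leq d^r$. Apply Lemma~\ref{avoid} to a clique on $s$ vertices. The expected number of independent $s$-sets in $G^r$ is at most
$$\left(\frac{en}s\right)^s\exp\left(-(1+o(1))\lambda\binom s2\right)\leq\exp\big(-(\epsilon+o(1))\,sr\log d\big)\to0.\qedhere$$
\end{proof}

Next we count colorings. Fix $\epsilon\in(0,1)$, and let $k=k(n)\leq n$ be a positive integer such that
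\begin{equation}\label{kcond}
k=\Theta(\kappa)\qquad\mbox{and}\qquad\lambda m\leq2(1-\epsilon)\log k,\qquad\mbox{where } m=\lceil n/k\rceil .
\end{equation}
Then $\log k=(r+o(1))\log d$ and $m\leq2n/k$.

\begin{defn}
Fix $n_1,\ldots,n_k\in\{\lfloor n/k\rfloor,m\}$ with sum $n$. Let $\Sigma$ be the set of maps $\sigma:[n]\to[k]$ with $|\sigma^{-1}(i)|=n_i$ for all $i$. For $\sigma\in\Sigma$, let $H_\sigma$ be the graph joining every two vertices of the same color, and let $A_\sigma=A_{H_\sigma}$.
\end{defn}

So $A_\sigma$ is the event that $\sigma$ is a proper coloring of $G^r$. By~\eqref{kcond},
\begin{equation}\label{mu}
\mu_{H_\sigma}\leq\frac{\lambda mn}2=O(n\log d)\qquad\mbox{and}\qquad\frac{md^{r-1}}n=O\!\left(\frac{\log d}d\right).
\end{equation}
As in the work of Achlioptas and Naor~\cite{AN} for $r=1$, the second moment depends on the overlap of two colorings. A crude estimate is enough for us.

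\begin{lemma}\label{overlap}
Assume~\eqref{kcond}. If $\sigma\in\Sigma$ is fixed and $\tau$ is uniform in $\Sigma$, then
$$\E\exp\big(\lambda\, e(H_\sigma\cap H_\tau)\big)\leq\exp\big(O(n/\log^5d)\big).$$
\end{lemma}

\begin{proof}
Let $L=\log^6k$. The graph $H_\sigma\cap H_\tau$ is the disjoint union of the cliques on the {\em cells} $V_{ij}=\sigma^{-1}(i)\cap\tau^{-1}(j)$. Call a cell {\em large} if it has more than $1+m/L$ vertices. The other cells contribute at most $\lambda nm/(2L)\leq n/\log^5k$ to $\lambda\,e(H_\sigma\cap H_\tau)$.

Consider disjoint, possibly empty, sets $U_{ij}\subseteq\sigma^{-1}(i)$ with $u$ vertices in total. The probability that $U_{ij}\subseteq V_{ij}$ for all $i,j$ is at most
$$\frac{m^u}{(n)_u}\leq\left(\frac{em}n\right)^u\leq\left(\frac{2e}k\right)^u.$$
Summing over all possible lists of large cells, we obtain
\begin{equation}\label{cells}
\E\exp\left(\lambda\sum_{V_{ij}\text{ large}}\binom{|V_{ij}|}2\right)\leq\left(1+\sum_{1+m/L<s\leq m}\binom ms\left(\frac{2e}k\right)^se^{\lambda\binom s2}\right)^{k^2}.
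\end{equation}
In the inner sum, $s\geq2$, $\binom ms\leq(eL)^s$, and $\lambda\binom s2\leq(1-\epsilon)(s-1)\log k$ by~\eqref{kcond}. So this sum is at most
$$\sum_{s\geq2}(2e^2L)^s\,k^{-1-\epsilon(s-1)}=O(L^2k^{-1-\epsilon}).$$
Since $k\leq n$, the logarithm of the right side of~\eqref{cells} is $O(nL^2k^{-\epsilon})=O(n/\log^5k)$.
\end{proof}

\begin{corl}\label{second}
Assume~\eqref{kcond}, and let $Z$ be the number of $\sigma\in\Sigma$ for which $A_\sigma$ holds. Then
$$\log\frac{\E Z^2}{(\E Z)^2}=O(n/\log^5d).$$
\end{corl}

\begin{proof}
By symmetry, $\Pr(A_\sigma)$ does not depend on $\sigma$. We have $A_\sigma\cap A_\tau=A_{H_\sigma\cup H_\tau}$. The graph $H_\sigma\cup H_\tau$ has maximum degree at most $2m$ and has $2e(H_\sigma)-e(H_\sigma\cap H_\tau)$ edges. So Lemma~\ref{avoid} and~\eqref{mu} give
$$\frac{\Pr(A_\sigma\cap A_\tau)}{\Pr(A_\sigma)\Pr(A_\tau)}\leq\exp\left(\lambda\,e(H_\sigma\cap H_\tau)+O\!\left(\frac{n\log^2d}d\right)\right).$$
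Average over $\sigma,\tau\in\Sigma$ and apply Lemma~\ref{overlap}.
\end{proof}

\section{Bound on the number of uncolored vertices}

The next lemma turns a weak second moment bound into an almost valid solution for a typical random set. It holds for arbitrary families of forbidden sets. The proof uses a planted model, as in~\cite{AC}, and a sequential coupling of the kind introduced by Marton~\cite{Ma}. The Harris inequality takes the place of a Lipschitz condition.

\begin{lemma}\label{transfer}
Let $E$ and $\Sigma$ be nonempty finite sets, and let $0<p\leq1/2$. For each $\sigma\in\Sigma$, let $\cP_\sigma$ be a family of nonempty subsets of $E$, each of size at most $r$, such that
\begin{equation}\label{Dcond}
\sum_{P,Q\in\cP_\sigma:\ P\cap Q\neq\emptyset}p^{|P\cup Q|}\leq D,
\end{equation}
where the pairs are ordered and $P=Q$ is allowed. Let $N_\sigma$ be the number of members of $\cP_\sigma$ contained in $E_p$. Let $Z=|\{\sigma:N_\sigma=0\}|$ and $T=\log\big(\E Z^2/(\E Z)^2\big)$. Then
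$$\E\min_{\sigma\in\Sigma}N_\sigma\leq2^r\sqrt{2rDT}.$$
\end{lemma}

\begin{proof}
Choose $\sigma\in\Sigma$ with probability $\Pr(N_\sigma=0)/\E Z$. Then let $R^*$ be a copy of $E_p$ conditioned on $N_\sigma=0$. The law of $R^*$ has density $Z/\E Z$ with respect to the law of $E_p$. By Jensen's inequality, its relative entropy satisfies
\begin{equation}\label{KL}
\E\log\frac{Z(R^*)}{\E Z}\leq\log\E\frac{Z(R^*)}{\E Z}=T.
\end{equation}
Order $E$. For $x\in E$, let $q_x$ be the conditional probability that $x\in R^*$, given the restriction of $R^*$ to the elements before $x$. We do not condition on $\sigma$ here. Let
$$b_x=\frac{p-q_x}{1-q_x}\ \mbox{ if } q_x<p,\qquad\mbox{and}\qquad b_x=0\ \mbox{ otherwise}.$$
Then $0\leq b_x\leq p$. We first show that
\begin{equation}\label{bsum}
\sum_{x\in E}\E b_x^2\leq8pT.
\end{equation}
Let $\phi(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\geq0$. By the chain rule, the left side of~\eqref{KL} equals $\sum_x\E\phi(q_x)$. We have $\phi(p)=\phi'(p)=0$ and $\phi''(q)\geq1/p$ for $0<q\leq p$. So if $q_x<p$, then $b_x^2\leq4(p-q_x)^2\leq8p\,\phi(q_x)$. This proves~\eqref{bsum}.

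\medskip
Now we change $R^*$ into a copy $R$ of $E_p$. Take independent uniform variables $U_x\in[0,1]$ that are independent of $(\sigma,R^*)$.
\begin{itemize}
\item If $q_x\geq p$, put $x$ into $R$ exactly when $x\in R^*$ and $U_x\leq p/q_x$.
\item If $q_x<p$, put $x$ into $R$ exactly when $x\in R^*$ or $U_x\leq b_x$.
\end{itemize}
Condition on the restriction of $R^*$ to the elements before $x$ and on the variables $U_y$ for these elements. This determines $R$ before $x$, and in both cases $x\in R$ has conditional probability $p$. Hence $R$ has the law of $E_p$.

Given $(\sigma,R^*)$, the events $x\in R$ are independent. The event $x\in R$ has conditional probability at most $\one_{x\in R^*}+p$, and the event $x\in R\setminus R^*$ has conditional probability at most $b_x$. No member of $\cP_\sigma$ lies in $R^*$, so each member lying in $R$ contains an element of $R\setminus R^*$. Therefore
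\begin{equation}\label{bc}
\E N_\sigma(R)\leq\E\sum_{x\in E}b_xc_x,\qquad\mbox{where}\quad c_x=\sum_{P\in\cP_\sigma:\ x\in P}\ \prod_{y\in P\setminus\{x\}}(\one_{y\in R^*}+p).
\end{equation}
Next we show that
\begin{equation}\label{csum}
\sum_{x\in E}\E c_x^2\leq4^{r-1}rD/p.
\end{equation}
Condition on $\sigma$. Then $c_x^2$ is an increasing function of $R^*$, and $R^*$ is a copy of $E_p$ conditioned on a decreasing event. By Theorem~\ref{harris}, replacing $R^*$ with $E_p$ does not decrease the expectation of $c_x^2$. Since $\E(\one_{y\in E_p}+p)=2p$ and $\E(\one_{y\in E_p}+p)^2\leq4p$, we get
$$\E(c_x^2\mid\sigma)\leq4^{r-1}\sum_{P,Q\in\cP_\sigma:\ x\in P\cap Q}p^{|P\cup Q|-1}.$$
Each pair $P,Q$ appears for at most $r$ elements $x$, so~\eqref{Dcond} yields~\eqref{csum}.

By~\eqref{bsum}--\eqref{csum} and the Cauchy--Schwarz inequality, $\E N_\sigma(R)\leq2^r\sqrt{2rDT}$. As $R$ has the law of $E_p$ and $\min_\tau N_\tau(R)\leq N_\sigma(R)$, the lemma follows.
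\end{proof}

\begin{corl}\label{almost}
Assume~\eqref{range} and~\eqref{kcond}. Then w.h.p.\ there is a set $S$ of at most $n/(\log d)^{3/2}$ vertices such that $\chi(G^r-S)\leq k$.
\end{corl}

\begin{proof}
Apply Lemma~\ref{transfer} with $E=E(K_n)$ and $\cP_\sigma=\cP_{H_\sigma}$. The left side of~\eqref{Dcond} is $\mu_{H_\sigma}+\Gamma_{H_\sigma}$, so by Lemma~\ref{avoid} and~\eqref{mu} we may take $D=O(n\log d)$. By Corollary~\ref{second}, $T=O(n/\log^5d)$. Thus $\E\min_\sigma N_\sigma=O(n/\log^2d)$. By Markov's inequality, w.h.p.\ some $\sigma$ has $N_\sigma\leq n/(\log d)^{3/2}$. At most $N_\sigma$ edges of $G^r$ are monochromatic under $\sigma$. Let $S$ consist of one end of each of them.
\end{proof}

\section{Bounds for the exceptional vertices}

\begin{defn}
Let $M=\max\{d,\log\log n\}$. A vertex is {\em high} if its degree in $G$ exceeds $2M$. Let $W_j$ be the set of vertices at distance at most $j$ in $G$ from some high vertex.
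\end{defn}

The idea of coloring the dense spots of $G^r$ through a forest around them comes from~\cite{FKRSV}, where it is used for constant $d$. We need a version for all $d$.

\begin{lemma}\label{forest}
W.h.p.\ $G[W_{2r}]$ is a forest and $|W_{2r}|\leq n/M$. If $d\geq7\log n$, then w.h.p.\ $W_{2r}=\emptyset$.
\end{lemma}

\begin{proof}
Let $J$ be a fixed subgraph of $K_n$, and let $x_1,\ldots,x_t$ be distinct vertices of degree at most $2$ in $J$. We claim that
\begin{equation}\label{high}
\Pr(x_1,\ldots,x_t\mbox{ are high}\mid J\subseteq G)\leq e^{-tM/6}.
\end{equation}
Let $Y$ be the sum of the degrees of $x_1,\ldots,x_t$ in $G-E(J)$. It is a weighted sum of independent edge indicators, with weights $w\in\{1,2\}$ that add up to at most $tn$. Since $e^{w/4}-1\leq0.33w$, we have $\E e^{Y/4}\leq e^{0.33tM}$. If all $x_i$ are high, then $Y\geq t(2M-2)$. This has probability at most $e^{t(1/2-0.17M)}$, which proves~\eqref{high}, as $M\to\infty$.

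Counting the paths of length at most $2r$ that start at a high vertex, we get
$$\E|W_{2r}|\leq(2r+1)\,nM^{2r}e^{-M/6}.$$
This is $o(n/M)$, and it is $o(1)$ if $d\geq7\log n$. So both statements on the size of $W_{2r}$ hold.

Breadth-first search from all high vertices at once partitions $W_{2r}$ into trees $T_x$ of depth at most $2r$, one rooted at each high vertex $x$. Suppose that $G[W_{2r}]$ has a cycle. Contracting the edges of these trees leaves a multigraph with a cycle, possibly of length $1$ or $2$. So for some $t\geq1$ there are distinct high vertices $x_1,\ldots,x_t$ and vertices $u_i,v_i\in V(T_{x_i})$ such that the pairs $u_iv_{i+1}$ (indices modulo $t$) are $t$ distinct edges of $G$ outside the trees. Let $J$ be the union of these edges and of the tree paths from each $x_i$ to $u_i$ and $v_i$. Then $e(J)=|V(J)|\leq(4r+1)t$, and each $x_i$ has degree at most $2$ in $J$.

The shape of $J$, with its roots, is determined by the depths of $u_i$, of $v_i$, and of their last common ancestor, for all $i$. So there are at most $(2r+1)^{3t}$ shapes. The expected number of copies of one shape in $G$ is at most $d^{|V(J)|}\leq M^{(4r+1)t}$. By~\eqref{high}, the probability that $G[W_{2r}]$ has a cycle is at most
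$$\sum_{t\geq1}\big((2r+1)^3M^{4r+1}e^{-M/6}\big)^t=o(1).\qedhere$$
\end{proof}

\begin{corl}\label{core}
W.h.p.\ $\chi(G^r[W_r])\leq\omega(G^r)$.
\end{corl}

\begin{proof}
By Lemma~\ref{forest} we may assume that $F=G[W_{2r}]$ is a forest. A path of length at most $r$ that starts in $W_r$ stays in $W_{2r}$, so $G^r[W_r]\subseteq F^r\subseteq G^r$. It remains to use the well-known equality $\chi(F^r)=\omega(F^r)$, whose proof we recall.

Root each component of $F$ and order the vertices by depth. Let $u$ and $w$ be neighbors of $v$ in $F^r$ that precede $v$. Let $z$ be the last common ancestor of $u,v,w$. By symmetry, we may assume that $z$ is also the last common ancestor of $u$ and $v$. Then
$$\mathrm{dist}_F(u,w)\leq\mathrm{dist}_F(u,z)+\mathrm{dist}_F(z,w)\leq\mathrm{dist}_F(u,z)+\mathrm{dist}_F(z,v)\leq r.$$
So $v$ and its earlier neighbors form a clique in $F^r$, and the greedy coloring uses at most $\omega(F^r)$ colors.
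\end{proof}

\begin{lemma}\label{small}
If $d\geq\log\log n$, then w.h.p.\ every set $U\subseteq[n]\setminus W_r$ with $|U|\leq2n/(\log d)^{3/2}$ satisfies
$$\chi(G^r[U])=O\big(d^r/(\log d)^{3/2}\big).$$
\end{lemma}

\begin{proof}
Here $M=d$. Let $G'$ be obtained from $G$ by deleting the edges at the high vertices, and let $B'$ be its adjacency matrix. Then $\|B'\|\leq\Delta(G')\leq2d$. By Lemma~\ref{forest} and Theorem~\ref{spectral}, w.h.p.\ every $U\subseteq[n]$ satisfies
$$\|B'\one_U\|\leq p|U|\sqrt n+C\sqrt{d|U|}.$$
If $U\cap W_r=\emptyset$, then each path of length at most $r$ in $G$ that starts in $U$ lies in $G'$. Hence
$$2e(G^r[U])\leq\sum_{\ell=1}^r\one_U^T(B')^\ell\one_U\leq2d|U|+\sum_{\ell=2}^r(2d)^{\ell-2}\|B'\one_U\|^2=O\!\left(|U|\left(\frac{|U|}n\,d^r+d^{r-1}\right)\right).$$
So for $U$ as in the statement, every subgraph of $G^r[U]$ has average degree $O(d^r/(\log d)^{3/2})$. The bound on the chromatic number follows.
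\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{dense}}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Fix $\epsilon\in(0,1/2)$. Suppose first that $d\to\infty$, and let $k=\lceil(1+3\epsilon)\kappa\rceil$. Since $\kappa=o(n)$,
$$\lambda\lceil n/k\rceil=(1+o(1))\frac{d^r}k=(1+o(1))\frac{2\log k}{1+3\epsilon}\leq2(1-\epsilon)\log k.$$
So~\eqref{kcond} holds, and w.h.p.\ there is a set $S$ as in Corollary~\ref{almost}. In particular, $\alpha(G^r)\geq(n-|S|)/k=(1-o(1))n/k$. As $\epsilon$ is arbitrary, this and Corollary~\ref{alpha} prove (ii).

By~\eqref{trivial} and (ii), it remains to prove the upper bounds in (i) and (iii). Passing to subsequences, we may assume that one of the following cases holds for all $n$.

\smallskip
{\em Case 1: $d\geq\log\log n$.} With $k$ and $S$ as above, partition $[n]$ into the sets
$$W_r,\qquad U=(S\cup W_{2r})\setminus W_r,\qquad X=[n]\setminus(S\cup W_{2r}).$$
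W.h.p.\ the following bounds hold. By the choice of $S$, $\chi(G^r[X])\leq k$. By Corollary~\ref{core}, $\chi(G^r[W_r])\leq\omega(G^r)$. By Lemma~\ref{forest}, $|U|\leq2n/(\log d)^{3/2}$, so $\chi(G^r[U])=o(\kappa)$ by Lemma~\ref{small}. No edge of $G^r$ joins $W_r$ to $X$, so these two sets can use the same colors. Therefore
$$\chi(G^r)\leq\max\{\omega(G^r),k\}+o(\kappa).$$
Together with (ii), this gives (i). If $d\geq7\log n$, then w.h.p.\ $W_r$ is empty and $\chi(G^r)\leq k+o(\kappa)$. This gives (iii).

\smallskip
{\em Case 2: $d_0\leq d<\log\log n$ for a constant $d_0>0$.} It is standard that w.h.p.\ $\Delta(G)\geq\log n/(2\log\log n)$; see~\cite[Theorem 3.4]{FK}. Also $\omega(G^r)>\Delta(G)$, since $r\geq2$. Each vertex outside $W_r$ has degree $O(M^r)$ in $G^r$, and $M=\log\log n$. So by Corollary~\ref{core}, w.h.p.
$$\chi(G^r)\leq\omega(G^r)+O\big((\log\log n)^r\big)=(1+o(1))\,\omega(G^r).$$

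{\em Case 3: $d\to0$.} Then w.h.p.\ $G$ is a forest, and $\chi(G^r)=\omega(G^r)$ by the proof of Corollary~\ref{core}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{dense}}]
Here $\lambda=(c+o(1))\log n$ and $\kappa=\Theta(n)$. Since $ca<2$, the number $k=\lceil n/a\rceil$ satisfies~\eqref{kcond} for some $\epsilon>0$. Take $S$ from Corollary~\ref{almost} and give each vertex of $S$ its own color. This shows that w.h.p.\ $\chi(G^r)\leq n/a+o(n)$.

Let $q=e^{-\lambda}=n^{-c+o(1)}$. Since $\lambda d^{r-1}/n=O(\log^2n/d)=o(1)$, Lemma~\ref{avoid} gives
\begin{equation}\label{fixedH}
\Pr(A_H)=(1+o(1))\,q^{e(H)}
\end{equation}
uniformly over the graphs $H$ with a bounded number of edges. Let $I_s$ be the number of independent $s$-sets in $G^r$. For fixed $s$,~\eqref{fixedH} gives $\E I_s=n^{s(1-c(s-1)/2)+o(1)}$. As $c(a+1)>2$, w.h.p.\ $I_{a+2}=0$ and $I_{a+1}=o(n)$. Hence $\alpha(G^r)\leq a+1$ and $\chi(G^r)\geq n/a-o(n)$. Grouping the pairs of $(a+1)$-sets by the size $s$ of their intersection, we also get from~\eqref{fixedH} that
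$$\frac{\E I_{a+1}^2}{(\E I_{a+1})^2}\leq1+o(1)+O\!\left(\sum_{s=2}^{a+1}n^{-s}q^{-\binom s2}\right)=1+o(1),$$
because $ca<2$. By Chebyshev's inequality, w.h.p.\ $\alpha(G^r)=a+1$.

It remains to bound $\omega(G^r)$. Let $K$ be the symmetric matrix with zero diagonal and with $K_{uv}=\one_{uv\notin E(G^r)}-q$ for $u\neq v$. Since $c<1$, we have $nq\to\infty$, and we can fix an integer $j\geq2$ with $j(1-c)>1$. Expand $\E\operatorname{tr}K^{2j}$ as a sum over the closed walks of length $2j$ in the complete graph. Since $|K_{uv}|\leq\min\{1,\one_{uv\notin E(G^r)}+q\}$, by~\eqref{fixedH} a walk with $h$ distinct edges contributes $O(q^h)$. There are three kinds of walks.
\begin{itemize}
\item If the edges of a walk form a tree, then $h\leq j$. These walks contribute $O(n(nq)^j)$ in total.
\item If a walk has fewer than $2j$ distinct vertices and its edges do not form a tree, then $h$ is at least the number of its vertices. These walks contribute $O((nq)^{2j-1})$ in total.
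\item Every other walk is a cycle of length $2j$. By~\eqref{fixedH}, each such walk contributes
$$\sum_{i=0}^{2j}\binom{2j}i(-q)^{2j-i}(1+o(1))\,q^i=o(q^{2j}).$$
\end{itemize}
So $\E\operatorname{tr}K^{2j}=o((nq)^{2j})$, and w.h.p.\ $\|K\|=o(nq)$. If $U$ is a clique of $G^r$, then
$$q|U|(|U|-1)=|\one_U^TK\one_U|\leq\|K\|\,|U|.$$
Thus w.h.p.\ $\omega(G^r)=o(n)$.
\end{proof}

\medskip
\noindent{\bf Remark.} Behague, Il'kovi\v c and Montgomery~\cite{BIM} proved that for fixed $\epsilon\in(0,1)$ and $\log n\ll d\ll n$, the random $d$-regular graph on $[n]$ can be coupled so that w.h.p.\ it contains $G(n,(1-\epsilon)d/n)$ and is contained in $G(n,(1+\epsilon)d/n)$. Since $\chi(G^r)$ is monotone in $G$, Theorem~\ref{main}(iii) also holds for random $d$-regular graphs with $d\gg\log n$ and $d^r=o(n\log n)$.

\end{document}
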